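\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scp}[2]{\langle#1,#2\rangle}

\title{Bosonic isotopes that mix at zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent According to a principle going back to Prigogine and Chester, two bosonic isotopes separate into pure phases at zero temperature. We disprove it in three dimensions. For hard spheres with a narrow and deep square-well attraction, the energy of mixing is negative in the thermodynamic limit at every composition, even for arbitrarily small mass differences. There are also counterexamples with smooth, compactly supported pair potentials.
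\end{abstract}

\section{Introduction and main results}

Let $N_a$ bosons of mass $m_a$ and $N_b$ bosons of mass $m_b$ move in $\R^3$. The two species are isotopes, which means that all pairs interact through the same potential $v$. With $N=N_a+N_b$, $h_a=\hbar^2/2m_a$ and $h_b=\hbar^2/2m_b$, the Hamiltonian is
\begin{equation}\label{H}
H=-h_a\sum_{k=1}^{N_a}\Delta_k-h_b\sum_{k=N_a+1}^{N}\Delta_k+\sum_{1\le k<l\le N}v(x_k-x_l).
\end{equation}
It acts on functions that are symmetric in each of the two groups of variables. Our main example is the standard square-well potential.

\begin{assumption}\label{ass}
For some $\delta>0$ and $D>0$,
\[
v(y)=\begin{cases}+\infty,&|y|\le1,\\ -D,&1<|y|<1+\delta,\\ 0,&|y|\ge1+\delta.\end{cases}
\]
\end{assumption}

The hard core is imposed as a Dirichlet condition. Two particles at distance less than $1+\delta$ are called \emph{bonded}. Narrow wells of this kind are known as sticky spheres \cite{Bax}. There is no container, so the system is at zero pressure and chooses its own density.

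Let $E(N_a,N_b)$ be the infimum of the spectrum of $H$. It is subadditive, since two clusters can be placed far apart. Because of the hard core, it changes by a bounded amount when one particle is added. Hence the energy per particle
\begin{equation}
e(x):=\lim_{N\to\infty,\ N_b/N\to x}\frac{E(N_a,N_b)}{N},\qquad x\in[0,1],
\end{equation}
exists and is convex. The pure isotopes have the energies $e_a:=e(0)=\inf_N E(N,0)/N$ and $e_b:=e(1)=\inf_NE(0,N)/N$. Two pure droplets have the energy $(1-x)e_a+xe_b$ per particle. The isotopes therefore \emph{separate} in the ground state if
\begin{equation}\label{sep}
e(x)=(1-x)e_a+xe_b .
\end{equation}
Otherwise the left side is smaller, and we say that they \emph{mix}.

In the 1950s, Prigogine and his collaborators \cite{PBJ,Pri} and Chester \cite{Che} argued that zero-point motion makes isotopes separate at zero temperature. For bosons this has since been regarded as a general rule; see \cite{Mil} and the introduction of \cite{JB}. The arguments are perturbative or variational. To our knowledge, the rule has been neither proved nor refuted for extended systems with pair forces. Our main result is that it is false.

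\begin{theorem}\label{thm:main}
For every $A>1$ there are constants $\delta_0,c,C>0$ with the following property. Let Assumption \ref{ass} hold with $\delta\le\delta_0$, and let $h_a\in[A^{-1},A]$. Then the inequality
\begin{equation}\label{main}
e(x)\le(1-x)e_a+xe_b-c\,x(1-x)\,\frac{(h_a-h_b)^2}{\delta^2}\qquad\text{for all }x\in[0,1]
\end{equation}
holds in each of the following situations.
\begin{enumerate}
\item[(i)] For any given $h_b\in[A^{-1},A]$, it holds for all sufficiently large $D$.
\item[(ii)] There is a set $\mathcal D\subset(0,\infty)$ with $\int_{\mathcal D}\dd D/D\le C$ such that, for every $D\ge C\delta^{-2}$ outside $\mathcal D$, it holds for all $h_b\in[A^{-1},A]$ simultaneously.
\end{enumerate}
\end{theorem}

Part (i) gives a counterexample for every mass ratio. Part (ii) gives a fixed potential for which the isotopes mix however small the mass difference is. This is the regime of the perturbative arguments.

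Separation is observed in solid $^3$He--$^4$He mixtures \cite{EMD}. On the lattice, segregation has been proved for strongly repelling fermions with very different hopping amplitudes \cite{FLU,Uel}. For the energy of miscible dilute Bose mixtures, see \cite{MNO}. The rigorous results closest to ours concern three particles. Lieb \cite{Lie} proved inequalities between ground state energies with different masses, analogous to \eqref{sep}, for a class of potentials, and showed that they fail for others; see also \cite{MRT}. The observation that a flat well with steep walls works against such inequalities goes back to these papers. The new difficulty here is to obtain a gain proportional to $N$, uniformly in the depth of the well, in a condensed state that is not explicitly known.

Neither the hard core nor the discontinuity of $v$ is essential. For a general potential $V$ in place of $v$, we write $E^V$, $e_a^V$ and $e_b^V$ for the corresponding quantities.

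\begin{theorem}\label{thm:smooth}
Let $h_a\ne h_b$. There is a radial $V\in C_c^\infty(\R^3)$ that is stable, in the sense that $\sum_{k<l}V(x_k-x_l)\ge-CN$ for all configurations, and for which
\begin{equation}\label{smooth}
E^V(N_a,N_b)<N_ae_a^V+N_be_b^V
\end{equation}
for some $N_a,N_b\ge1$.
\end{theorem}

Copies of such a cluster can be combined with a pure droplet. Hence \eqref{smooth} excludes separation at every composition $x\in(0,1)$.

\begin{remark}\
\begin{enumerate}
\item[(a)] Mixing is visible in the wave function. Let $B_{ab}$ be the number of bonds between unlike particles. Dropping the hard core between the species gives $H\ge N_ae_a+N_be_b-DB_{ab}$. By \eqref{main}, if $h_a\ne h_b$ and $0<x<1$, then $B_{ab}$ has an expectation of order $N$ in every state with energy $Ne(x)+o(N)$.

\item[(b)] The effect is anharmonic. A harmonic crystal on a periodic Bravais lattice, with force matrix $\mathsf K\ge0$ and any diagonal matrix $\mathsf h$ of coefficients $h_k$, has the zero-point energy
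\[
\operatorname{Tr}|\mathsf K^{1/2}\mathsf h^{1/2}|\ge\operatorname{Tr}\mathsf K^{1/2}\mathsf h^{1/2}=\mathrm{const}\cdot\sum_k\sqrt{h_k}.
\]
The right side is the energy of the separated crystals, so harmonic crystals obey the rule.

\item[(c)] The set $\mathcal D$ allows for first-order transitions of the pure system as a function of $D/h_a$. We do not exclude these.

\item[(d)] We do not determine the structure of the mixed phase, which may be an ordered compound. The constants come from a compactness argument and are not explicit. The theorems make no statement about helium or about pure hard spheres.
\end{enumerate}
\end{remark}

The usual argument for separation runs as follows. Let $e_*(h)$ be the energy per particle of a pure system with coefficient $h$, and put $\bar h=(1-x)h_a+xh_b$. A trial state that is symmetric in all particles gives $e(x)\le e_*(\bar h)$. Since $e_*$ is concave, this upper bound lies above the energy of the separated state. However, the true energy of the mixture is lower than the bound, by an amount that we show to be at least of order $(h_a-h_b)^2$. This competes with the concavity of $e_*$.

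For a deep square well, the particles are confined by walls, and $e_*$ becomes affine in $h$. We prove that the gain of the mixture does not disappear in this limit. We conjugate the Hamiltonian with its ground state, which removes the singular potential from the problem, and apply second order perturbation theory to the mass of a single particle. This particle moves in a cage formed by twelve neighbors. If the second order term were small, the lowest Dirichlet eigenvalue of the cage would be nearly deterministic. The uncertainty principle for the neighbors forbids this.

Section \ref{sec:method} states the perturbative estimate, Proposition \ref{prop:one}, and derives Theorem \ref{thm:main} from it. Section \ref{sec:cages} studies the cages, and Section \ref{sec:pert} proves the proposition. Theorem \ref{thm:smooth} is proved in Section \ref{sec:smooth}.

\subsection*{Notation}
\begin{itemize}
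\item We write $X=(x_1,\dots,x_N)=(x_1,X')$. Wave functions are real and are extended by zero to configurations with overlapping cores.
\item For a bounded open set $K\subset\R^3$, $\lambda(K)$ is the lowest Dirichlet eigenvalue of $-\Delta$ on $K$.
\item The constants $c,C>0$ may change from line to line.
\end{itemize}

\section{Method}\label{sec:method}

Assumption \ref{ass} is in force throughout Sections \ref{sec:method}--\ref{sec:pert}.

\subsection{Arbitrary masses and the ground state representation}

Let $\cA$ be the set of configurations in which all distances exceed $1$, and let $B(X)$ be the number of bonds. For $\mathbf h=(h_1,\dots,h_N)\in(0,\infty)^N$, consider the form
\begin{equation}
Q_{\mathbf h}(\Theta):=\sum_{k=1}^Nh_k\norm{\nabla_k\Theta}^2-D\scp{\Theta}{B\Theta},\qquad\Theta\in H_0^1(\cA),
\end{equation}
without any symmetry constraint. Denote its infimum over normalized $\Theta$ by $\cE(\mathbf h)$ for particles in $\R^3$, and by $\cE_L(\mathbf h)$ for particles on the torus $(\R/L\mathbb Z)^3$, $L\ge10$. Both are symmetric and concave in $\mathbf h$.

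The energy does not increase if $\Theta$ is replaced by the square root of the average of $\Theta^2$ over the permutations within each species. Therefore
\[
E(N_a,N_b)=\cE(h_a,\dots,h_a,h_b,\dots,h_b).
\]

On the torus there is a normalized ground state $\Psi\ge0$. We do not need it to be unique. The form
\[
q(\Theta):=Q_{\mathbf h}(\Theta)-\cE_L(\mathbf h)\norm\Theta^2
\]
is non-negative, and $\Psi$ lies in its kernel. If $G$ is smooth on $\cA$ and bounded together with its gradient, the ground state representation gives
\begin{equation}\label{gsr}
q(G\Psi)=\sum_{k=1}^Nh_k\norm{\Psi\nabla_kG}^2 .
\end{equation}
The potential does not appear on the right side. This is why our estimates are uniform in $D$.

For fixed $\mathbf h$, we have
\begin{equation}\label{Linfty}
\lim_{L\to\infty}\cE_L(\mathbf h)=\cE(\mathbf h).
\end{equation}
The upper bound follows from compactly supported trial states. For the lower bound, let $\chi$ be a cutoff that vanishes within distance $1$ of the faces of a fundamental cube and equals $1$ beyond distance $2$. Take $G=\prod_k\chi(x_k-z)$ in \eqref{gsr}. Then $G\Psi$ is a trial state for $\cE(\mathbf h)$. On average over $z$, it satisfies $q(G\Psi)=O(1/L)$ and $\norm{G\Psi}^2=1-O(1/L)$.

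\subsection{Twelve neighbors}

The kissing number in $\R^3$ is twelve \cite{SW}: there are no thirteen unit vectors with mutual angles of at least $60^\circ$. We use the following consequence.

\begin{lemma}\label{lem:kiss}
There is $\gamma\in(0,\frac1{100})$ with the following property. Let $y_1,\dots,y_{12}$ have mutual distances at least $1$, and let $1\le|y_\alpha-y|\le1+\gamma$ for all $\alpha$. If $|z-y_\alpha|\ge1$ for all $\alpha$ and $|z-y|\ge\frac12$, then $|z-y|>1+\gamma$.
\end{lemma}

\begin{proof}
Otherwise, compactness gives such points with $|y_\alpha-y|=1$ and $d:=|z-y|\in[\frac12,1]$. The angle between $z-y$ and $y_\alpha-y$ then has cosine at most $d/2\le\frac12$. This gives thirteen directions with mutual angles of at least $60^\circ$.
\end{proof}

From now on $\delta\le\gamma$, so that no particle has more than twelve bonds. For a ground state $\Psi$ on the torus, put
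\begin{equation}
t_k:=\norm{\nabla_k\Psi}^2,\qquad T_k:=t_k+\sum_{l\ne k}\norm{\mathbf 1_{\{|x_l-x_k|<1+\delta\}}\nabla_l\Psi}^2 .
\end{equation}
Let $p_k$ be the probability, under $\Psi^2$, that particle $k$ has fewer than twelve bonds.

\begin{lemma}\label{lem:apriori}
Let $N$ be large, depending on $A,D,\delta$, and let $L$ be large, depending on $N$. For every $\mathbf h\in[A^{-1},A]^N$ and every ground state, at least $3N/5$ indices $k$ satisfy
\begin{equation}\label{good}
\delta^2T_k\le13000A^2,\qquad p_k\le\frac{2000A}{D\delta^2}.
\end{equation}
\end{lemma}

\begin{proof}
Take the face-centered cubic lattice with nearest-neighbor distance $1+\delta/2$, and choose $N$ sites with at least $6N-CN^{2/3}$ nearest-neighbor pairs. Put each particle in the Dirichlet ground state of the ball of radius $\delta/4$ around its site. Then no cores overlap and all nearest neighbors are bonded. Hence
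\begin{equation}\label{fcc}
\cE(\mathbf h),\ \cE_L(\mathbf h)\le-6DN+\frac{16\pi^2}{\delta^2}\sum_kh_k+CDN^{2/3}.
\end{equation}
Moreover, $6N-B$ is at least half the number of particles with fewer than twelve bonds. For large $N$, it follows that
\[
\sum_kh_kt_k+\frac D2\sum_kp_k\le\frac{200AN}{\delta^2}.
\]
We also have $\sum_kT_k\le13\sum_kt_k$. By Markov's inequality, each condition in \eqref{good} fails for at most $N/5$ indices.
\end{proof}

\subsection{Perturbation theory in one mass}

The central estimate says that the energy is strictly concave in each single $h_k$, with a constant that depends neither on $N$ nor on $D$. Let $\mathbf e_k$ be the $k$-th unit vector in $\R^N$.

\begin{proposition}\label{prop:one}
For every $M\ge1$ there are $\delta_0,p_0,c_0>0$ such that the following holds for all $N$, $L\ge10$, $D>0$ and $\delta\le\delta_0$. Let $\mathbf h\in(0,M]^N$, let $\Psi\ge0$ be a ground state, and suppose that $\delta^2T_k\le M$ and $p_k\le p_0$ for some $k$. Then
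\begin{equation}\label{one}
\cE_L(\mathbf h+\eta\,\mathbf e_k)\le\cE_L(\mathbf h)+\eta\,t_k-c_0\frac{\eta^2}{\delta^2}
\end{equation}
whenever $0<h_k+\eta\le M$.
\end{proposition}

The proof is given in Section \ref{sec:pert}.

\subsection{Energy of the mixture}

We now change the masses one at a time, as in Lindeberg's replacement method. This avoids all cross terms between different particles.

\begin{proposition}\label{prop:mix}
For every $A>1$ there are $\delta_0,c_1,C>0$ such that, for $\delta\le\delta_0$, $D\ge C\delta^{-2}$, $h_a,h_b\in[A^{-1},A]$ and $x\in[0,1]$,
\begin{equation}\label{mix}
e(x)\le e_*(\bar h)-c_1x(1-x)\frac{(h_a-h_b)^2}{\delta^2}.
\end{equation}
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:one} with $M=13000A^2$, and let $D\delta^2\ge2000A/p_0$. Take $N$ and $L$ as in Lemma \ref{lem:apriori}, and start from $\mathbf h=(\bar h,\dots,\bar h)$. In each of $N$ steps we select an index $k$ that has not been selected before. We then replace $h_k$ by $h_a$ with probability $1-x$ and by $h_b$ with probability $x$, independently of the past. The increment $\eta$ has mean zero and variance $x(1-x)(h_a-h_b)^2$.

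During the first $\lfloor N/2\rfloor$ steps, Lemma \ref{lem:apriori} allows us to select an index that satisfies \eqref{good} in a non-negative ground state for the current $\mathbf h$. By \eqref{one}, each of these steps lowers the expectation of $\cE_L$ by at least $c_0x(1-x)(h_a-h_b)^2\delta^{-2}$. The remaining steps do not raise it, by concavity.

At the end, the number $N_b$ of entries that were replaced by $h_b$ is binomial with parameters $N$ and $x$. Letting $L\to\infty$ and using \eqref{Linfty}, we obtain
\[
\mathbb E\big[E(N-N_b,N_b)\big]\le\cE(\bar h,\dots,\bar h)-\lfloor N/2\rfloor\,c_0\,x(1-x)\frac{(h_a-h_b)^2}{\delta^2}.
\]
Divide by $N$ and let $N\to\infty$. The law of large numbers gives \eqref{mix} with $c_1=c_0/2$.
\end{proof}

\subsection{Energy of the pure isotopes}

It remains to compare $e_*(\bar h)$ with $(1-x)e_a+xe_b$.

\begin{lemma}\label{lem:pure}
There is a non-decreasing function $\kappa:(0,\infty)\to[0,16\pi^2\delta^{-2}]$, depending only on $\delta$, such that
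\begin{equation}\label{pure}
e_*(\bar h)-(1-x)e_a-xe_b\le x(1-x)\,|h_a-h_b|\,\big|\kappa(D/h_a)-\kappa(D/h_b)\big| .
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity in $(h,D)$, we can write $e_*(h)=-6D+h\,g(D/h)$. Here $g(s)$ is the infimum, over all $N$ and all normalized $\Theta$, of
\[
\frac1N\Big(\sum_k\norm{\nabla_k\Theta}^2+s\scp\Theta{(6N-B)\Theta}\Big).
\]
Thus $g$ is concave, non-decreasing and non-negative. By \eqref{fcc}, it is bounded by $16\pi^2\delta^{-2}$.

Put $\kappa(s):=g(s)-sg'(s)$, using the right derivative. Then $\kappa$ is non-decreasing and $0\le\kappa\le g$. Moreover, $e_*'(h)=\kappa(D/h)$ for almost every $h$.

The left side of \eqref{pure} equals $x(1-x)|h_a-h_b|$ times the modulus of the difference of two slopes, namely those of the chords of $e_*$ from $h_a$ to $\bar h$ and from $\bar h$ to $h_b$. Both slopes lie between $\kappa(D/h_a)$ and $\kappa(D/h_b)$.
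\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{mix} and \eqref{pure}, inequality \eqref{main} holds with $c=c_1/2$ as soon as $D\ge C\delta^{-2}$ and
\begin{equation}\label{crit}
\big|\kappa(D/h_a)-\kappa(D/h_b)\big|\le\frac{c_1}{2\delta^2}|h_a-h_b| .
\end{equation}
Since $\kappa$ is monotone and bounded, the left side tends to zero as $D\to\infty$. This proves (i).

For (ii), let $\mu$ be the Stieltjes measure of $u\mapsto\kappa(e^u)$. Its mass is at most $16\pi^2\delta^{-2}$. By the Hardy--Littlewood maximal inequality, the set
\[
U:=\Big\{u\in\R:\ \mu([u-r,u+r])>\frac{c_1r}{2A\delta^2}\ \text{ for some }r>0\Big\}
\]
has Lebesgue measure at most $CA/c_1$. Put $\mathcal D:=\{D:\log(D/h_a)\in U\}$. Since $|\log(h_b/h_a)|\le A|h_a-h_b|$, condition \eqref{crit} holds for all $D\notin\mathcal D$ and all $h_b\in[A^{-1},A]$.
\end{proof}

\section{Cages}\label{sec:cages}

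\subsection{Coordinates}

Let $J=(j_1<\dots<j_{12})$ be a tuple of indices in $\{2,\dots,N\}$. For a point $y$ close to the particles in $J$, put
\begin{equation}
n_\alpha:=\frac{y-x_{j_\alpha}}{|y-x_{j_\alpha}|},\qquad b_\alpha:=\frac{|y-x_{j_\alpha}|-1}{\delta},\qquad\alpha=1,\dots,12 .
\end{equation}
We denote these 24 quantities by $(n,b)_J(y,X')$. Moving $y$ by $\delta w$ gives
\begin{equation}\label{lin}
\frac{|y+\delta w-x_{j_\alpha}|-1}{\delta}=b_\alpha+n_\alpha\cdot w+O(\delta|w|^2).
\end{equation}

Suppose that $X\in\cA$ and that particle $1$ is bonded to all particles in $J$. Then $(n,b)_J(X)\in\cK\times(0,1)^{12}$, where $\cK$ is the compact set
\[
\cK:=\big\{n\in(\mathbb S^2)^{12}:\ |n_\alpha-n_\beta|\ge\tfrac9{10}\text{ for }\alpha\ne\beta\big\}.
\]
By \eqref{lin}, the region in which particle $1$ can move without changing these bonds is, after rescaling, approximately the polytope
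\begin{equation}
K(n,b):=\{w\in\R^3:\ 0<b_\alpha+n_\alpha\cdot w<1\text{ for all }\alpha\}.
\end{equation}
We call it the \emph{cage}. A great circle contains at most six of the $n_\alpha$, so they span $\R^3$ and the cage is bounded.

Fix $(n^*,b^*)\in\cK\times(0,1)^{12}$ and $\varepsilon\in(0,\frac14)$. Then $K^*:=K(n^*,b^*)$ contains the origin. By continuity, there are a neighborhood $\mathcal U$ of $(n^*,b^*)$ and a number $\varepsilon'>0$ such that, for all $(n,b)\in\mathcal U$ and $w\in2K^*$,
\begin{equation}\label{stab}
\begin{aligned}
w\in(1-\varepsilon)K^*&\ \Longrightarrow\ b_\alpha+n_\alpha\cdot w\in[\varepsilon',1-\varepsilon']\ \text{ for all }\alpha,\\
w\notin(1+\varepsilon)K^*&\ \Longrightarrow\ b_\alpha+n_\alpha\cdot w\notin[-\varepsilon',1+\varepsilon']\ \text{ for some }\alpha.
\end{aligned}
\end{equation}
In particular, $(1-\varepsilon)K^*\subset K(n,b)\subset(1+\varepsilon)K^*$. Hence $\lambda(K(n,b))$ is continuous on $\cK\times(0,1)^{12}$.

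\subsection{Level sets of the eigenvalue}

We use the Brunn--Minkowski inequality for the Dirichlet eigenvalue. For non-empty bounded open convex sets $K,K'$ and $0<s<1$,
\begin{equation}\label{BM}
\lambda\big((1-s)K+sK'\big)^{-1/2}\ge(1-s)\lambda(K)^{-1/2}+s\lambda(K')^{-1/2},
\end{equation}
and equality holds only if $K$ and $K'$ are homothetic. The inequality is due to Brascamp and Lieb \cite{BL}, and the equality case to Colesanti \cite{Col}.

\begin{lemma}\label{lem:level}
For every $n\in\cK$ and $\tau\ge0$, the set $\{b\in(0,1)^{12}:\lambda(K(n,b))=\tau\}$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
Write $b=(\frac12,\dots,\frac12)+\beta$, so that the cage is
\[
K_\beta=\{w:|\beta_\alpha+n_\alpha\cdot w|<\tfrac12\text{ for all }\alpha\}.
\]
Let $\beta$ lie outside the three-dimensional subspace $\{(n_\alpha\cdot z)_\alpha:z\in\R^3\}$ of $\R^{12}$. Consider $f(s):=\lambda(K_{s\beta})^{-1/2}$ on the interval where $K_{s\beta}$ is non-empty. It is even because $K_{-\beta}=-K_\beta$. It is concave by \eqref{BM}, because $K_{(1-s)\beta+s\beta'}\supset(1-s)K_\beta+sK_{\beta'}$.

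Suppose that $f(s)=f(0)$ for some $s>0$, and put $K=K_{s\beta}$. Since $\frac12K+\frac12(-K)\subset K_0$,
\[
f(s)\le\lambda\big(\tfrac12K+\tfrac12(-K)\big)^{-1/2}\le f(0),
\]
and both inequalities are equalities. By the first, $K$ is a translate of $-K$, so $\frac12K+\frac12(-K)=K-z$ for some $z$. By the second and strict domain monotonicity, $K-z=K_0$. Now $K_0$ contains the open ball of radius $\frac12$ around the origin, so $K$ contains the one around $z$. This forces $s\beta_\alpha+n_\alpha\cdot z=0$ for all $\alpha$, contrary to the choice of $\beta$.

Thus $f$ has a strict maximum at $0$, and by concavity it is strictly decreasing for $s\ge0$. Almost every ray from the center of the cube therefore meets the level set at most once.
\end{proof}

\subsection{Uncertainty principle for the neighbors}

Let $\nu$ be the distribution of $(n,b)_J(X)$ under $\Psi^2$, restricted to the event that particle $1$ has twelve bonds. Here $J$ is the tuple of its neighbors. This is a measure of mass $1-p_1$ on $\cK\times[0,1]^{12}$. For a subset $S$ of this space, write $S_n:=\{b:(n,b)\in S\}$.

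\begin{lemma}\label{lem:unc}
There is a universal constant $C$ such that, for all Borel sets $S$,
\[
\nu(S)\le C(1+\delta^2T_1)\sup_{n\in\cK}|S_n|^{1/6}.
\]
\end{lemma}

\begin{proof}
Fix $J$ and use the polar coordinates $x_{j_\alpha}=x_1-(1+\delta b_\alpha)n_\alpha$. On $b\in(0,1)^{12}$, the Jacobian varies by a factor of at most $2$. For almost all values of the other variables, $\Psi$ belongs to $H^1((0,1)^{12})$ as a function of $b$, and $|\partial_{b_\alpha}\Psi|\le\delta|\nabla_{j_\alpha}\Psi|$. H\"older's inequality and the Sobolev embedding $H^1\subset L^{12/5}$ in twelve dimensions give
\[
\int_{S_n}\Psi^2\dd b\le C|S_n|^{1/6}\int_{(0,1)^{12}}\Big(\Psi^2+\delta^2\sum_\alpha|\nabla_{j_\alpha}\Psi|^2\Big)\dd b .
\]
Integrate over the other variables and sum over $J$. The events that particle $1$ is bonded to all of $J$ are disjoint in $\cA$, so the claim follows.
\end{proof}

\section{Perturbation theory}\label{sec:pert}

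In this section we prove Proposition \ref{prop:one}. We may take $k=1$.

\subsection{Reduction to a test function}

The off-diagonal matrix element of the perturbation is, in rescaled form,
\[
\ell(\Phi):=\delta^2\big(\scp{\nabla_1\Phi}{\nabla_1\Psi}-t_1\scp\Phi\Psi\big).
\]

\begin{lemma}\label{lem:test}
Let $\delta^2t_1\le M$ and $h_1\le M$. Suppose that $\Phi\in H_0^1(\cA)$ satisfies
\begin{equation}\label{test}
\norm\Phi^2+\delta^2\norm{\nabla_1\Phi}^2+\delta^2q(\Phi)\le C_*,\qquad|\ell(\Phi)|\ge c_*>0 .
\end{equation}
Then \eqref{one} holds with a constant $c_0>0$ that depends only on $M$, $C_*$ and $c_*$.
\end{lemma}

\begin{proof}
Choose the sign of $\Phi$ so that $\ell(\Phi)\le-c_*$, and put $\Theta=\Psi+s\eta\Phi$ with $s>0$. Since $\Psi$ is in the kernel of $q$ and $|\eta|\le M$,
\begin{align*}
&Q_{\mathbf h+\eta\mathbf e_1}(\Theta)-\big(\cE_L(\mathbf h)+\eta t_1\big)\norm\Theta^2\\
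&\qquad=s^2\eta^2q(\Phi)+2s\eta^2\delta^{-2}\ell(\Phi)+s^2\eta^3\big(\norm{\nabla_1\Phi}^2-t_1\norm\Phi^2\big)\\
&\qquad\le\eta^2\delta^{-2}\big(-2c_*s+(1+M)C_*s^2\big).
\end{align*}
Fix $s$ so small that the last bracket is at most $-c_*s$ and $\frac12\le\norm\Theta\le2$. Then \eqref{one} holds with $c_0=c_*s/4$.
\end{proof}

\subsection{Choice of a cage}

Suppose that the proposition is false for some $M$. Then there is a sequence of systems with $\delta\to0$, $p_1\to0$ and $\delta^2T_1\le M$, along which \eqref{one} fails with constants $c_0\to0$. The parameters $N$, $L$, $D$ and $\mathbf h$ may vary along the sequence.

We will construct, for all late members of a subsequence, a function $\Phi$ that satisfies \eqref{test} with fixed constants. By Lemma \ref{lem:test}, this is a contradiction. In the rest of this section, constants may depend on the subsequence but not on its individual members, and all statements refer to sufficiently late members.

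Pass to a subsequence along which $\delta^2t_1\to\tau\in[0,M]$ and $\nu$ converges weakly to a probability measure $\nu_\infty$ on $\cK\times[0,1]^{12}$. Let $Z$ be the set of all $(n,b)$ for which either $b$ is on the boundary of the cube or $\lambda(K(n,b))=\tau$. It is closed, and all its sections $Z_n$ are null sets by Lemma \ref{lem:level}.

We claim that $\nu_\infty(Z)=0$. Let $Z^\rho$ be the open $\rho$-neighborhood of $Z$. If $n_j\to n$ and $\rho_j\to0$, then every point that lies in infinitely many of the sets $(Z^{\rho_j})_{n_j}$ belongs to $Z_n$. By Fatou's lemma and the compactness of $\cK$, it follows that $\sup_n|(Z^\rho)_n|\to0$ as $\rho\to0$. Lemma \ref{lem:unc} now gives
\[
\nu_\infty(Z)\le\liminf\nu(Z^\rho)\le C(1+M)\sup_n|(Z^\rho)_n|^{1/6}\xrightarrow[\rho\to0]{}0 .
\]

Hence the support of $\nu_\infty$ contains a point $(n^*,b^*)\notin Z$. Put $K^*=K(n^*,b^*)$ and $\lambda^*=\lambda(K^*)$, so that $\lambda^*\ne\tau$. Choose $\varepsilon\in(0,\frac14)$ such that one of the following holds:
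\begin{equation}\label{cases}
\lambda_-:=(1+2\varepsilon)^{-2}\lambda^*>\tau\qquad\text{or}\qquad\lambda_+:=(1-2\varepsilon)^{-2}\lambda^*<\tau .
\end{equation}

Let $\mathcal U$ be as in \eqref{stab}. Let $F_0$ be a smooth function of $(n,b)\in(\mathbb S^2)^{12}\times\R^{12}$ with $0\le F_0\le1$ and $F_0(n^*,b^*)=1$. We take its support so small that $b\in(0,1)^{12}$ and the implications \eqref{stab} hold on it. Define
\[
F(y,X'):=\sum_JF_0\big((n,b)_J(y,X')\big).
\]
The point $y$ serves as a reference point in the cage.

\begin{lemma}\label{lem:F}
Let $X\in\cA$, $w\in2K^*$ and $y=x_1-\delta w$. Suppose that $(n,b)_J(y,X')\in\operatorname{supp}F_0$. Then:
\begin{enumerate}
\item[(a)] The tuple $J$ is determined by $X$. It does not depend on $w$.
\item[(b)] If $w'\in(1-\varepsilon)K^*$, then $(y+\delta w',X')\in\cA$. In this configuration, particle $1$ is bonded exactly to the particles in $J$.
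\item[(c)] If $w\notin(1+\varepsilon)K^*$, then particle $1$ has fewer than twelve bonds in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The particles in $J$ have distances between $1$ and $1+\delta$ from $y$. Any particle outside $J\cup\{1\}$ has distance at least $1-C\delta\ge\frac12$ from $y$, because $X\in\cA$. By Lemma \ref{lem:kiss}, its distance from $y$ exceeds $1+\gamma$. Since $\delta\to0$, its distance from every point of $y+2\delta K^*$ exceeds $1+\gamma/2$. This shows (a), and it shows that these particles play no role in (b) and (c). For the particles in $J$, the claims follow from \eqref{lin} and \eqref{stab}.
\end{proof}

By (a), for every bounded function $f$ supported in $2K^*$, the smooth function
\begin{equation}\label{G}
G_f(X):=\int_{\R^3}F(x_1-\delta w,X')\,f(w)\dd w
\end{equation}
depends locally in $\cA$ on at most thirteen particles. It satisfies $|G_f|+\delta|\nabla G_f|\le C\norm f_\infty$ there, where $\nabla$ is the gradient in all variables. Hence $G_f\Psi\in H^1_0(\cA)$, and \eqref{gsr} gives
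\begin{equation}\label{Gbound}
\norm{G_f\Psi}^2+\delta^2\norm{\nabla_1(G_f\Psi)}^2+\delta^2q(G_f\Psi)\le C\norm f_\infty^2 .
\end{equation}

We also need to know that the chosen cage carries weight. We have
\[
\int F\Psi^2=\int F_0\dd\nu\to\omega:=\int F_0\dd\nu_\infty>0 .
\]
Fix $r>0$ so small that $r\sqrt M\le\sqrt\omega/4$ and the closed ball $\mathsf B_r$ of radius $r$ around the origin lies in $\frac12K^*$. Let $\Psi_r(y,X')$ be the average of $\Psi(y+\delta w,X')$ over $w\in\mathsf B_r$. Then
\[
\norm{\Psi-\Psi_r}\le r\delta\norm{\nabla_1\Psi}\le r\sqrt M .
\]
By (a), $F\le1$ wherever $\Psi$ or $\Psi_r$ is non-zero. The triangle inequality therefore gives
\begin{equation}\label{mass}
\int F\,\Psi_r^2\dd y\dd X'\ge\omega/4 .
\end{equation}

In the two cases below we abbreviate $\psi(w):=\Psi(y+\delta w,X')$.

\subsection{Small cages}

Assume that $\lambda_->\tau$. Let $\zeta\in C_c^\infty((1+2\varepsilon)K^*)$ be equal to $1$ on $(1+\varepsilon)K^*$, and put $\Phi:=G_{\zeta^2}\Psi$. The first bound in \eqref{test} is \eqref{Gbound}.

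Using $y=x_1-\delta w$ as the integration variable in \eqref{G}, we find
\begin{align*}
\scp\Phi\Psi&=\int F\,\norm{\zeta\psi}_{L^2(\R^3)}^2\dd y\dd X',\\
\delta^2\scp{\nabla_1\Phi}{\nabla_1\Psi}&=\int F\,\Big(\norm{\nabla(\zeta\psi)}_{L^2(\R^3)}^2-\norm{\psi\nabla\zeta}_{L^2(\R^3)}^2\Big)\dd y\dd X' .
\end{align*}
Since $\zeta\psi$ is supported in $(1+2\varepsilon)K^*$, we have $\norm{\nabla(\zeta\psi)}^2\ge\lambda_-\norm{\zeta\psi}^2$. The term with $\nabla\zeta$ integrates to $\scp\Psi{G_{|\nabla\zeta|^2}\Psi}$. By Lemma \ref{lem:F}(c), this is at most $Cp_1$. Finally, $\scp\Phi\Psi\ge|\mathsf B_r|\,\omega/4$ by the Cauchy--Schwarz inequality and \eqref{mass}. Altogether,
\[
\ell(\Phi)\ge(\lambda_--\delta^2t_1)\,|\mathsf B_r|\,\omega/4-Cp_1 .
\]
The right side has a positive limit. This proves \eqref{test} in the first case of \eqref{cases}.

\subsection{Large cages}

Assume now that $\lambda_+<\tau$. Here the test function moves particle $1$ inside its cage.

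The positive Dirichlet ground state $u_0$ of $(1-2\varepsilon)K^*$, extended by zero, satisfies $-\Delta u_0\le\lambda_+u_0$ in the sense of distributions. Mollifying it, we obtain $u\in C_c^\infty((1-\varepsilon)K^*)$ with
\begin{equation}\label{sub}
u\ge0,\qquad-\Delta u\le\lambda_+u,\qquad\min_{\mathsf B_r}u>0 .
\end{equation}
For $z\in\R^3$, put $f_z(w):=u(w)u(w+z)$ and
\[
\Phi_z(X):=(G_{f_z}\Psi)(x_1-\delta z,X'),\qquad\Phi:=\int_{\R^3}\Phi_z\dd z .
\]
Only a fixed bounded set of $z$ contributes.

Let $X\in\cA$ lie in the support of $G_{f_z}$. By Lemma \ref{lem:F}(b), applied with $w'=w$ and with $w'=w+z$, the configuration $(x_1+\delta z,X')$ lies in $\cA$ and has the same bonds as $X$. The shift that takes $G_{f_z}\Psi$ to $\Phi_z$ therefore preserves both the Dirichlet condition and the potential energy. It also preserves the norm and the kinetic energy of every particle. Thus
\[
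\Phi_z\in H_0^1(\cA),\qquad q(\Phi_z)=q(G_{f_z}\Psi).
\]
Since $q^{1/2}$ is a seminorm, the first bound in \eqref{test} follows from \eqref{Gbound} by integration over $z$.

To compute $\ell(\Phi)$, put $m(y,X'):=\int u\,\psi\dd w\ge0$. The substitution $y=x_1-\delta(z+w)$ gives
\[
\Phi(X)=\delta^{-3}\int F(y,X')\,m(y,X')\,u\Big(\frac{x_1-y}\delta\Big)\dd y .
\]
Hence $\scp\Phi\Psi=\int Fm^2\dd y\dd X'$. Integrating by parts and using \eqref{sub} and $\psi\ge0$, we get
\[
\delta^2\scp{\nabla_1\Phi}{\nabla_1\Psi}=\int F\,m\,\Big(\int(-\Delta u)\,\psi\dd w\Big)\dd y\dd X'\le\lambda_+\int Fm^2\dd y\dd X' .
\]
Moreover, $m\ge c\,\Psi_r$ by \eqref{sub}. Together with \eqref{mass}, this yields
\[
\ell(\Phi)\le-(\delta^2t_1-\lambda_+)\,c^2\omega/4 .
\]
The right side has a negative limit. This proves \eqref{test} in the second case of \eqref{cases}, and completes the proof of Proposition \ref{prop:one}.\qed

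\section{Proof of Theorem \ref{thm:smooth}}\label{sec:smooth}

By Theorem \ref{thm:main}(i), we can fix a square-well potential $v$, numbers $N_a,N_b\ge1$ and a normalized $\Theta\in C_c^\infty(\cA)$ whose energy is strictly less than $N_ae_a+N_be_b$. On the support of $\Theta$, all distances are at least $1+\varepsilon$ for some $\varepsilon\in(0,\delta)$.

Choose smooth radial functions $\varphi_j,\chi_j$ with values in $[0,1]$ as follows. The $\varphi_j$ equal $1$ on the unit ball and increase to the indicator function of $\{|y|<1+\varepsilon\}$. The $\chi_j$ are supported in $\{|y|\le2\}$ and decrease to the indicator function of $\{|y|\le1+\delta\}$. With a constant $\Lambda$ to be fixed below, put
\[
V_j:=(\Lambda+j)\varphi_j-D\chi_j .
\]
Since $V_j\le v$ for $|y|\ge1+\varepsilon$, the energy of $\Theta$ does not increase when $v$ is replaced by $V_j$. As before, the symmetry constraint does not affect the ground state energy. It therefore suffices to show that $V_j$ is stable and that
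\begin{equation}\label{lsc}
\liminf_{j\to\infty}e_a^{V_j}\ge e_a .
\end{equation}
The same proof then applies to the species $b$.

\paragraph{Stability.} Tile $\R^3$ by cubes of diameter $1$. For a configuration of $N$ points, let $P_0$ be the number of pairs that lie in the same cube, and let $P$ be the number of pairs at distance at most $2$. The Cauchy--Schwarz inequality for the occupation numbers gives $P\le C_0(P_0+N)$ with a universal constant $C_0$. With $\Lambda:=C_0(D+1)$, we obtain
\begin{equation}\label{stable}
\sum_{k<l}V_j(x_k-x_l)\ge\Lambda P_0-DP\ge P-\Lambda N .
\end{equation}

\paragraph{Energy in a cube.} Let $E_{j,R}(N)$ be the ground state energy of $N$ particles of species $a$, with potential $V_j$, in a cube of side $R+2$ with Dirichlet boundary conditions. If $N$ exceeds a number that depends only on $R$ and $\Lambda$, then $P\ge\Lambda N$. In this case $E_{j,R}(N)\ge0\ge Ne_a$ by \eqref{stable}.

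For each of the finitely many other values of $N$, consider a subsequence along which $E_{j,R}(N)$ stays bounded. The minimizers are bounded in $H^1$, so a further subsequence converges weakly in $H^1$ and strongly in $L^2$. The limit vanishes wherever some distance is less than $1+\varepsilon$. Hence it belongs to $H_0^1(\cA)$, and
\[
\liminf_jE_{j,R}(N)\ge E(N,0)\ge Ne_a .
\]
Consequently, for all sufficiently large $j$, depending on $R$,
\begin{equation}\label{cube}
E_{j,R}(N)\ge N(e_a-R^{-1})\qquad\text{for all }N.
\end{equation}

\paragraph{Localization.} Since $e_a\le0$, it is enough to consider states of $N$ particles of species $a$ with negative energy. In such a state, the expectation of $P$ is at most $\Lambda N$, by \eqref{stable}.

Take a partition of unity $\sum_i\theta_i^2=1$ adapted to a tiling by cubes of side $R$. Each $\theta_i$ is supported in the concentric cube of side $R+2$, equals $1$ on the concentric cube of side $R-2$, and has a gradient bounded by a universal constant. Apply the IMS localization formula to every particle, and average over translations of the tiling. The kinetic error is at most $CN/R$.

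A given pair at distance at most $2$ is assigned to two different cubes with average probability at most $C/R$. Since $V_j\ge-D$, dropping all interactions between different cubes costs at most $CD\Lambda N/R$. Using \eqref{cube} in each cube, we obtain
\[
e_a^{V_j}\ge e_a-C/R
\]
for large $j$, with $C$ independent of $R$. This proves \eqref{lsc}, and Theorem \ref{thm:smooth} follows with $V=V_j$ for large $j$.\qed

\end{document}
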